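# ON THE DECOMPOSITION MATRICES OF THE SYMMETRIC GROUPS IN LARGE DEGREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in fixed positive characteristic, every simple module of $\mathfrak S_n$ occurs in the module induced from a simple module of $\mathfrak S_{n-o(n)}$ whose character is given by a closed formula. The same holds for Hecke algebras at complex roots of unity. We deduce a formula, valid up to a subexponential factor, for the largest dimension of a simple module.

## 0. Introduction and general notations.

**0.1.** Fix $e\ge2$. Let $\mathbf H_n$ be one of the following algebras:

- (I) the complex Hecke algebra of $\mathfrak S_n$ at a primitive $e$-th root of unity $q$;
- (II) the group algebra of $\mathfrak S_n$ over an algebraically closed field of characteristic $e$, in which case $q=1$.

In case (I) the decomposition numbers are given by the canonical basis of the Fock space. This is Ariki's theorem [A], which Varagnolo and Vasserot [VV] extended to the quantized Schur algebra, as conjectured in [LT]. In case (II) one needs $p$-Kazhdan–Lusztig polynomials [RW], which are much less tractable [W]. Closed formulas are known for the RoCK blocks ([JM], [CT], [LM], [T2]) and for some further families of columns (for instance [T1], [HT]). A RoCK block of $\mathbf H_n$ is very special: its weight is $O(\sqrt n)$.

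We show that the RoCK formula nevertheless has consequences for every projective and every simple module.

$(a)$ *For any non-zero projective $\mathbf H_n$-module there is $k\le e^2\sqrt n$ such that its restriction to $\mathbf H_{n-k}$ has an indecomposable summand whose character is given by the RoCK formula* (Theorem 4.2).

We then define a class of simple modules, called *elementary*. Their characters are built from Schur functions by explicit substitutions, and no Kazhdan–Lusztig polynomial of any kind is involved.

$(b)$ *There is $\delta>0$, depending only on $e$, such that every simple $\mathbf H_n$-module is a composition factor of the module induced from an elementary simple $\mathbf H_{n-k}$-module, with $k=O(n^{1-\delta})$* (Theorem 5.1).

$(c)$ *Up to a factor $\exp(o(n))$, the largest dimension $M(n)$ of a simple $\mathbf H_n$-module is attained by an elementary module. In case (I) with $e=2,3$, the sequence $\frac1n\log(M(n)^2/n!)$ converges, and its limit is given by a constrained variational problem for the hook integral of* [LS], [VK] (Section 6).

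These results fall short of a determination of the decomposition matrices: we do not compute the multiplicities in $(b)$. Nor do we prove the existence of the limit in $(c)$ in case (II), or in case (I) with $e\ge4$.

The passage to a RoCK block by reflections goes back to Scopes [S]. Separated partitions appear, for $e=2$, in [JM]. Section 3 is a variant, with different conditions of validity, of the extensions of the RoCK formula given in [JM], [CT] and [T1]. The main new points are Lemma 4.1, which says that for a projective module separation can be tested locally on the abacus, and the iteration in Section 5.

In Sections 1 and 2 we recall the basic objects. In Section 3 we move the RoCK formula to other blocks. Sections 4, 5 and 6 contain the proofs of $(a)$, $(b)$ and $(c)$.

**Contents.**

1. The Hecke algebra.
2. The Fock space.
3. The RoCK formula.
4. The restriction of a projective module.
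5. The elementary modules.
6. The largest simple modules.

**0.2.** For a partition $\lambda$ let $|\lambda|$, $l(\lambda)$, $\lambda'$ be its size, its number of parts and its conjugate. Let $\le$ be the dominance order. "Regular" means $e$-regular and "core" means $e$-core.

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$, with power sums $p_k$ and orthonormal basis of Schur functions $s_\lambda$. Let $\partial$ be the adjoint of multiplication by $p_1$. The *support* of $x\in\Lambda$ is the set of $\lambda$ such that $\langle x,s_\lambda\rangle\ne0$.

We view $\Lambda^{\otimes e}$ as the ring of symmetric functions in alphabets $X_0,\dots,X_{e-1}$, with $p_k(X\pm Y)=p_k(X)\pm p_k(Y)$. For a multipartition $\boldsymbol\lambda=(\lambda^0,\dots,\lambda^{e-1})$ put
$$s_{\boldsymbol\lambda}=\prod_a s_{\lambda^a}(X_a),\qquad |\boldsymbol\lambda|=\sum_a|\lambda^a|,\qquad \eta(\boldsymbol\lambda)=\prod_a(-1)^{(e-1-a)|\lambda^a|}.$$

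## 1. The Hecke algebra.

**1.1.** We refer to [M] for this section. Let $\Delta(\lambda)$ and $L(\lambda)$ be the Weyl and the simple modules of the $q$-Schur algebra, and set $d_{\lambda\mu}=[\Delta(\lambda'):L(\mu')]$. Then $d_{\mu\mu}=1$. If $d_{\lambda\mu}\neq0$, then $\lambda\le\mu$ and $\lambda,\mu$ have the same core. Define dual bases $(t_\mu)$ and $(u_\mu)$ of $\Lambda$ by
$$t_\mu=\sum_\lambda d_{\lambda\mu}s_\lambda,\qquad s_\lambda=\sum_\mu d_{\lambda\mu}u_\mu .$$
Let $\tau_\mu$, $\theta_\mu$ be the corresponding bases for the classical Schur algebra over the same field. Thus $\tau_\mu=\theta_\mu=s_\mu$ in case (I), while $\tau_\mu=t_\mu$ and $\theta_\mu=u_\mu$ in case (II). In both cases the support of $\theta_\mu$ consists of partitions with at most $l(\mu)$ parts.

Let $S^\lambda$ be the Specht module. For $\mu$ regular let $D^\mu$ be the simple module and $P^\mu$ its projective cover. Then $[S^\lambda:D^\mu]=d_{\lambda\mu}$, so $t_\mu$ is the character of $P^\mu$.

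Let $G$ be the direct sum of the rational Grothendieck groups of the $\mathbf H_n$, and let $\pi:\Lambda\to G$ map $s_\lambda$ to $[S^\lambda]$. Then $\pi(u_\mu)=[D^\mu]$ if $\mu$ is regular and $\pi(u_\mu)=0$ otherwise. The coefficient of $[D^\mu]$ in $\pi(x)$ is $\langle t_\mu,x\rangle$.

**1.2.** Write $\kappa\prec\mu$ if $k=|\mu|-|\kappa|\ge0$ and $u_\mu$ occurs in $p_1^ku_\kappa$. Equivalently, $t_\kappa$ occurs in $\partial^kt_\mu$. If $V$ is the vector representation, this means that $L(\mu')$ is a composition factor of $V^{\otimes k}\otimes L(\kappa')$.

All the coefficients involved are non-negative. Hence $\prec$ is transitive, and it is generated by its instances with $k=1$. If $\mu$ is regular and $\kappa\prec\mu$, then $\kappa$ is regular. For regular partitions, $\kappa\prec\mu$ holds if and only if $P^\kappa$ is a summand of the restriction of $P^\mu$, that is, if and only if $D^\mu$ is a composition factor of the module induced from $D^\kappa$.

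## 2. The Fock space.

**2.1.** The *beads* of $\lambda$ are the integers $\lambda_i-i$, $i\ge1$. The other integers are its *holes*. For $r\in\mathbb Z/e\mathbb Z$ and $m\ne0$ put $E_{r,m}s_\lambda=\sum\pm s_\kappa$. Here $\kappa$ is obtained by moving a bead $x\equiv r$ to a hole $x+m$, and the sign is the parity of the number of beads in between. This is the action of periodic matrices on semi-infinite wedges [KR]. Thus, if $m+m'\neq0$,
$$[E_{r,m},E_{r',m'}]=\delta_{r,r'+m'}E_{r',m+m'}-\delta_{r',r+m}E_{r,m+m'}.\tag{a}$$
For $m>0$ the operator $\sum_rE_{r,m}$ is multiplication by $p_m$.

The adjoint operators $\mathbf e_i=E_{i,-1}$ and $\mathbf f_i=E_{i-1,1}$ generate an action of $\mathfrak{sl}_2$, and $\partial=\sum_i\mathbf e_i$. The map $\pi$ intertwines $\mathbf e_i,\mathbf f_i$ with $i$-restriction and $i$-induction. In particular $\mathbf e_i,\mathbf f_i$ preserve the cone spanned by the $t_\mu$ with $\mu$ regular. We use the following facts (see [A], [K], [CR]).

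$(b)$ An element of $G$ of positive degree which is killed by all the $\mathbf e_i$ is zero.

$(c)$ If $D$ is simple of $\mathfrak{sl}_2$-weight $h$ and $\mathbf e_i[D]=0$, then $\mathbf f_i^{(h)}[D]$ is the class of a simple module. If $D$ is simple of weight $-h$ and $\mathbf f_i[D]=0$, then $\mathbf e_i^{(h)}[D]$ is the class of a simple module.

By $(a)$, multiplication by $p_{ek}$ commutes with the $\mathbf e_i$ and $\mathbf f_i$. Thus $(b)$ and an induction on the degree give
$$\pi(p_{ek}\,x)=0\qquad\forall x\in\Lambda,\ \forall k\ge1.\tag{d}$$

**Lemma.** *Let $x\in\Lambda$ have weight $h$, suppose that $\mathbf e_ix=0$, and put $y=\mathbf f_i^{(h)}x$. Then $\pi(x)$ is the class of a simple module if and only if $\pi(y)$ is. Moreover $x$ has the form $t_\mu$ with $\mu$ regular if and only if $y$ does.*

*Proof.* We have $\mathbf f_iy=0$ and $x=\mathbf e_i^{(h)}y$. So the first claim follows from $(c)$.

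Suppose that $x=t_\mu$ with $\mu$ regular. Then $y=\sum c_\kappa t_\kappa$ with $\kappa$ regular and $c_\kappa>0$. By positivity $\mathbf f_i$ kills each $t_\kappa$, hence each $[D^\kappa]$. So $\mathbf e_i^{(h)}[D^\kappa]$ is the class of a simple module. Since $c_\kappa=\langle t_\mu,\mathbf e_i^{(h)}u_\kappa\rangle$, we get $c_\kappa=1$ and $[D^\kappa]=\mathbf f_i^{(h)}[D^\mu]$. Thus the sum has exactly one term. The converse is symmetric. ∎

**2.2.** Fix a core $\gamma$. Let $b_0<b_1<\dots<b_{e-1}$ be the smallest holes of $\gamma$ in the $e$ residue classes. We call $b_a+e\mathbb Z$ the *runner* $a$. Note that runners are numbered by the size of $b_a$, not by its residue. For $c<a$ put
$$h_{ca}=\lceil (b_a-b_c)/e\rceil .$$
We have $\sum_a(b_a-a)=0$ and $\sum_a(b_a^2-a^2)=2e|\gamma|$. Hence
$$\sum_{c<a}(b_a-b_c)^2=2e^2|\gamma|+e^2(e^2-1)/12.\tag{e}$$

Let $(\gamma;\boldsymbol\lambda)$ be the partition whose beads on runner $a$ are the $b_a+e(\lambda^a_i-i)$, $i\geq1$. It has size $|\gamma|+e|\boldsymbol\lambda|$, and every partition with core $\gamma$ has this form. Its $e$-sign $\operatorname{sgn}(\gamma;\boldsymbol\lambda)$ is the parity of the sum of the leg lengths in any sequence of removals of $e$-hooks leading to $\gamma$. Define an isometric embedding
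$$\iota_\gamma:\Lambda^{\otimes e}\to\Lambda,\qquad s_{\boldsymbol\lambda}\mapsto\operatorname{sgn}(\gamma;\boldsymbol\lambda)\,s_{(\gamma;\boldsymbol\lambda)}.$$
By the Murnaghan–Nakayama rule, $\iota_\gamma$ carries multiplication by $p_k(X_a)$ to $E_{b_a,ek}$, and its adjoint to $E_{b_a,-ek}$ (see [JK, 2.7]).

**2.3.** An *inversion* of a partition with core $\gamma$ is a pair $x>y$, where $x$ is a bead on a runner $c$ and $y$ is a hole on a runner $a>c$. A partition without inversions is *separated*. Comparing the last bead on runner $c$ with the first hole on runner $a$, we get
$$(\gamma;\boldsymbol\lambda)\text{ is separated}\iff\lambda^c_1+l(\lambda^a)\le h_{ca}\quad\forall c<a.\tag{f}$$
This property is preserved when a box is removed from $\boldsymbol\lambda$. In a separated partition, a bead moving from $x$ to $x-e$ on runner $a$ passes one bead on each runner $>a$ and no other bead. Thus
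$$\operatorname{sgn}(\gamma;\boldsymbol\lambda)=\eta(\boldsymbol\lambda)\quad\text{if }(\gamma;\boldsymbol\lambda)\text{ is separated}.\tag{g}$$

**2.4.** Suppose that $c<a$ and $b_c\equiv b_a+1$ modulo $e$. Let $i$ be the class of $b_c$ and put $h=h_{ca}=(b_a+1-b_c)/e$. The image of $\iota_\gamma$ has weight $h$ for $\mathbf e_i,\mathbf f_i$.

Let $\gamma^+$ be the core obtained by replacing $b_a,b_c$ with $b_a+1,b_c-1$. We call $\gamma\to\gamma^+$ a *reflection*. It preserves the order of the $b$'s, increases $h_{ca}$ by $1$, and fixes the other $h$'s. Put
$$\sigma=\exp(\mathbf f_i)\exp(-\mathbf e_i)\exp(\mathbf f_i).$$
On vectors of weight $h$ killed by $\mathbf e_i$ we have $\sigma=\mathbf f_i^{(h)}$.

The core $\gamma$ is *$w$-Rouquier* if $b_a\equiv b_0+a$ modulo $e$ and $h_{a-1,a}\ge w$ for all $a\geq1$.

**Lemma.** $(i)$ *We have $\sigma\circ\iota_\gamma=\iota_{\gamma^+}$.*

$(ii)$ *For any $\gamma$ and $w$ there is a sequence of reflections from $\gamma$ to a $w$-Rouquier core.*

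*Proof.* Up to sign, $\sigma$ exchanges the contents of the positions $x$ and $x+1$ for all $x\equiv b_a$. Thus $\sigma\iota_\gamma(s_{\boldsymbol\lambda})=\pm\iota_{\gamma^+}(s_{\boldsymbol\lambda})$, and the sign is $+$ if $\boldsymbol\lambda$ is empty. Now $\sigma$ commutes with $p_e$, which corresponds to $\sum_ap_1(X_a)$. By the Pieri rule all the signs are $+$.

We prove $(ii)$. Fix $j\ge1$. Going around $\mathbb Z/e\mathbb Z$, we always find a reflection with $c<j\le a$. Such a reflection increases $\sum_{c<j\le a}h_{ca}$. It fixes the $h$'s whose indices are both $<j$ or both $\ge j$. Repeating it therefore makes $h_{j-1,j}$ arbitrarily large. We do this for each $j$.

Finally, list the runners in the order of their residues $0,\dots,e-1$. Exchanging two neighbours whose numbers are in decreasing order is a reflection. So the list can be sorted. ∎

## 3. The RoCK formula.

**3.1.** From now on $\boldsymbol\nu$ and $\boldsymbol\kappa$ denote multipartitions whose $0$-th component is empty. Put $Y_j=X_j+\dots+X_{e-1}$ and
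$$T_{\boldsymbol\nu}=\eta(\boldsymbol\nu)\prod_{j=1}^{e-1}\tau_{\nu^j}(X_j-X_{j-1}),\qquad U_{\boldsymbol\nu}=\eta(\boldsymbol\nu)\prod_{j=1}^{e-1}\theta_{\nu^j}(Y_j).$$
The families of linear forms $(X_j-X_{j-1})$ and $(Y_j)$ are dual to each other. Hence $\langle T_{\boldsymbol\kappa},U_{\boldsymbol\nu}\rangle=\delta_{\boldsymbol\kappa\boldsymbol\nu}$.

Define integers $R(\boldsymbol\lambda,\boldsymbol\nu)$ by
$$T_{\boldsymbol\nu}=\sum_{\boldsymbol\lambda}\eta(\boldsymbol\lambda)R(\boldsymbol\lambda,\boldsymbol\nu)\,s_{\boldsymbol\lambda}.$$
Recall that $s_\kappa(X-Y)=\sum(-1)^{|\beta|}c^\kappa_{\alpha\beta}s_\alpha(X)s_{\beta'}(Y)$. Thus $R(\boldsymbol\lambda,\boldsymbol\nu)$ is a sum, without signs, of products of Littlewood–Richardson coefficients and of coefficients of the $\tau_{\nu^j}$.

We use the following known theorem. In case (I) it follows from [A] together with [LM, Corollary 10] or [CT]. In case (II) it is due to Turner [T2, Theorem 132 and Corollary 134]; see also [KM].

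**Theorem.** *Let $\gamma$ be $w$-Rouquier. The regular partitions with core $\gamma$ and weight $w$ are the $(\gamma;\boldsymbol\nu)$ with $|\boldsymbol\nu|=w$, and*
$$[S^{(\gamma;\boldsymbol\lambda)}:D^{(\gamma;\boldsymbol\nu)}]=R(\boldsymbol\lambda,\boldsymbol\nu).$$

All the partitions in such a block are separated. So $(2.3.g)$ and duality give, for these blocks,
$$t_{(\gamma;\boldsymbol\nu)}=\iota_\gamma T_{\boldsymbol\nu},\qquad [D^{(\gamma;\boldsymbol\nu)}]=\pi(\iota_\gamma U_{\boldsymbol\nu}).\tag{a}$$

**3.2.** Now let $\gamma$ be any core. The pair $(\gamma,\boldsymbol\nu)$ is *of RoCK type* if $(\gamma;\boldsymbol\lambda)$ is separated whenever $R(\boldsymbol\lambda,\boldsymbol\nu)\ne0$. It is *admissible* if
$$l(\nu^{c+1})+\dots+l(\nu^a)\le h_{ca}\qquad\forall c<a.\tag{b}$$
Both properties pass from $\gamma$ to $\gamma^+$.

**Lemma.** *A pair of RoCK type is admissible.*

*Proof.* The partition $(\gamma;\boldsymbol\nu)$ is separated, because $R(\boldsymbol\nu,\boldsymbol\nu)\neq0$. Let $j_1<\dots<j_r$ be the indices $j\in(c,a]$ with $\nu^j\ne\emptyset$. By $(2.3.f)$ we have $l(\nu^{j_1})\le h_{cj_1}$, and for $s>1$,
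$$l(\nu^{j_s})\le h_{j_{s-1}j_s}-1<(b_{j_s}-b_{j_{s-1}})/e.$$
Thus the left side of $(b)$ is less than $1+(b_a-b_c)/e$. ∎

**3.3. Proposition.** $(i)$ *If $(\gamma,\boldsymbol\nu)$ is admissible, there is a regular partition $\mu=\mu(\gamma,\boldsymbol\nu)$ such that $u_\mu=\iota_\gamma U_{\boldsymbol\nu}$.*

$(ii)$ *If $(\gamma,\boldsymbol\nu)$ is of RoCK type, then moreover*
$$t_\mu=\iota_\gamma T_{\boldsymbol\nu}=\sum_{\boldsymbol\lambda}R(\boldsymbol\lambda,\boldsymbol\nu)\,s_{(\gamma;\boldsymbol\lambda)}.$$

$(iii)$ *If $\mu$ is regular and the support of $t_\mu$ consists of separated partitions, then $\mu=\mu(\gamma,\boldsymbol\nu)$ for a pair of RoCK type.*

*Proof.* Consider a reflection as in 2.4. We first prove that $\mathbf e_i$ kills $\iota_\gamma U_{\boldsymbol\nu}$ if $(\gamma,\boldsymbol\nu)$ is admissible.

Put $E^{[m]}=E_{b_c,em-1}$, so that $E^{[0]}=\mathbf e_i$. Let $p_k(X_r)$ act on all of $\Lambda$ by $E_{b_r,ek}$. By $(2.1.a)$ the commutator $[p_k(Y_j),E^{[m]}]$ is $E^{[m+k]}$ if $c<j\le a$, and is zero otherwise. Hence, for $c<j\le a$,
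$$E^{[m]}\,s_\kappa(Y_j)=\sum_{r=0}^{l(\kappa)}(-1)^r s_{\kappa/(1^r)}(Y_j)\,E^{[m+r]}.$$
Move $\mathbf e_i$ to the right in $\mathbf e_iU_{\boldsymbol\nu}s_\gamma$. By $(b)$ we obtain a sum of terms ending in $E^{[m]}s_\gamma$ with $m\le h$. A bead $x$ of $\gamma$ on runner $c$ satisfies
$$x+em-1\le b_c-e+eh-1=b_a-e,$$
so $x+em-1$ is also a bead. Thus all these terms vanish.

Choose a sequence of reflections from $\gamma$ to a $|\boldsymbol\nu|$-Rouquier core. The vanishing above holds at each step. Lemmas 2.1 and 2.4 and formula $(a)$ then show that $\pi(\iota_\gamma U_{\boldsymbol\nu})=[D^\mu]$ for some $\mu$.

It remains to lift this equality to $\Lambda$. Let $Z$ be the set of partitions $\lambda$ with core $\gamma$ and with no hole $\le b_0-e$, that is, with $l(\lambda)<e-b_0$. By 1.1, the $s_\lambda$ and the $u_\lambda$ with $\lambda\in Z$ span the same subspace. A partition in $Z$ has no bead $\ge b_0$ on runner $0$, so it is regular. Hence $\pi$ is injective on this subspace.

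If $s_{\boldsymbol\lambda}$ occurs in $U_{\boldsymbol\nu}$, then $\lambda^0=\emptyset$ and $l(\lambda^a)\le\sum_{j\le a}l(\nu^j)\le h_{0a}$ for $a\geq1$. Thus $(\gamma;\boldsymbol\lambda)\in Z$. This proves $(i)$.

The operator $\mathbf e_i$ moves a bead on runner $c$ to a smaller position on runner $a$. So it kills $s_\lambda$ whenever $\lambda$ is separated with core $\gamma$. Let $x\in\Lambda^{\otimes e}$ be homogeneous, and suppose that the support of $\iota_\gamma x$ consists of separated partitions. By $(2.3.f)$ the same holds for $\iota_{\gamma^+}x$.

By Lemmas 2.1 and 2.4, $\iota_\gamma x$ is the character of an indecomposable projective module if and only if $\iota_{\gamma^+}x$ is. Iterating and using $(a)$, we see that this happens if and only if $x=T_{\boldsymbol\nu}$ for some $\boldsymbol\nu$. The label of the projective module is then $\mu(\gamma,\boldsymbol\nu)$, since $\langle T_{\boldsymbol\nu},U_{\boldsymbol\nu}\rangle=1$. Claims $(ii)$ and $(iii)$ follow. ∎

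## 4. The restriction of a projective module.

**4.1.** An inversion $(x,y)$ is *short* if $x-y<e$. A single partition may have inversions but no short one. This cannot happen for the support of a projective module.

**Lemma.** *Let $\mu$ be regular. If some partition in the support of $t_\mu$ has an inversion, then some partition in this support has a short inversion.*

*Proof.* All the partitions in the support have the same core. Choose $\lambda$ in the support and an inversion $(x,y)$ of $\lambda$ with $x-y$ minimal. Among these choices take one with $y$ minimal.

Suppose that the inversion is not short. Since $x$ and $y$ lie on different runners, $x-y>e$. Then $x-e$ is a hole of $\lambda$, for otherwise $(x-e,y)$ would be an inversion. Let $\lambda^-$ be obtained by moving the bead $x$ to $x-e$.

By $(2.1.d)$ we have $\langle t_\mu,p_es_{\lambda^-}\rangle=0$, and $s_\lambda$ occurs in $p_es_{\lambda^-}$. So the support of $t_\mu$ contains a partition $\tilde\lambda\neq\lambda$ obtained from $\lambda^-$ by moving a bead $z$ to $z+e$. Necessarily $z\ne x-e$, so $x-e$ is a bead of $\tilde\lambda$.

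If $z+e\ne y$, then $(x-e,y)$ is an inversion of $\tilde\lambda$. This contradicts the minimality of $x-y$. If $z+e=y$, then $(x-e,y-e)$ is an inversion of $\tilde\lambda$. This contradicts the minimality of $y$. ∎

**4.2. Theorem.** *For any regular partition $\mu$ of $n$ there is a pair $(\gamma,\boldsymbol\nu)$ of RoCK type such that*
$$\mu(\gamma,\boldsymbol\nu)\prec\mu\qquad\text{and}\qquad n-|\mu(\gamma,\boldsymbol\nu)|\le e^2\sqrt n.$$

*Proof.* For any partition put $H=\sum_{c<a}|b_a-b_c|$, where the $b$'s are those of its core.

Suppose that the support of $t_\mu$ contains a partition which is not separated. By Lemma 4.1 it contains a partition $\lambda$ with a short inversion $(x,y)$, on runners $c<a$. Moving the bead $x$ to $y$ removes a rim hook of length $m=x-y<e$ from $\lambda$. The resulting partition lies in the support of $\partial^mt_\mu$. Hence it lies in the support of $t_\kappa$ for some regular $\kappa\prec\mu$ of size $n-m$.

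The core of $\kappa$ is obtained by replacing $b_c,b_a$ with $b_c-e,b_a+e$, and reordering. The distance between these two numbers increases by $2e$. By convexity, the sum of their distances to any other $b_r$ does not decrease. Thus
$$H(\kappa)\ge H(\mu)+2e .$$

Repeat this construction as long as possible. By Proposition 3.3$(iii)$ it ends at a partition $\mu(\gamma,\boldsymbol\nu)$ with $(\gamma,\boldsymbol\nu)$ of RoCK type.

If $n<e^2$ the required inequality is trivial. Suppose that $n\ge e^2$. By $(2.2.e)$ and the Cauchy–Schwarz inequality, every partition of size at most $n$ satisfies
$$H\le e^2\sqrt{n+e^2/24}\le2e^2\sqrt n .$$
So there are at most $e\sqrt n$ steps, and each removes fewer than $e$ boxes. ∎

## 5. The elementary modules.

**5.1.** In case (I) the function $U_{\boldsymbol\nu}$ is explicit. We then call *elementary* all the partitions $\mu(\gamma,\boldsymbol\nu)$ with $(\gamma,\boldsymbol\nu)$ admissible.

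In case (II) the function $U_{\boldsymbol\nu}$ involves the unknown characters $\theta_{\nu^j}$, so we iterate. Any partition $\nu$ has a unique expansion $\nu'=\sum_{i\ge0}e^i\,\nu[i]'$ with all $\nu[i]$ regular. We call the $\nu[i]$ the *digits* of $\nu$. Let $\Phi$ be the ring endomorphism of $\Lambda$ such that $\Phi(p_k)=(-1)^{(e-1)k}p_{ek}$. Steinberg's tensor product theorem [J, II.3] and Proposition 3.3 give, for any admissible pair,
$$u_{\mu(\gamma,\boldsymbol\nu)}=\eta(\boldsymbol\nu)\;\iota_\gamma\Bigl(\prod_{j=1}^{e-1}\prod_{i\ge0}\Phi^i(u_{\nu^j[i]})(Y_j)\Bigr).\tag{a}$$

The set of *elementary* partitions is the smallest set with the following two properties:

- it contains $\emptyset$;
- it contains $\mu(\gamma,\boldsymbol\nu)$ whenever $(\gamma,\boldsymbol\nu)$ is admissible and all the digits of all the $\nu^j$ belong to it.

Thus, for $\mu$ elementary, $u_\mu$ is obtained from $u_\emptyset=1$ by finitely many applications of $(a)$. The partition $\mu$ is the smallest element of its support. The only conditions to check are the inequalities $(3.2.b)$.

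In both cases we call $D^\mu$ elementary if $\mu$ is.

**Example.** In characteristic $2$, take $\gamma=(1)$ and $\nu^1=(1,1)$. The digits of $\nu^1$ are $\emptyset$ and $(1)$, and $\Phi(p_1)=s_{(1,1)}-s_{(2)}$. Formula $(a)$ gives $u_{(3,2)}=s_{(3,2)}-s_{(5)}$.

**Theorem.** *There is $\delta>0$, depending only on $e$, with the following property. For any regular partition $\mu$ of $n$ there is an elementary partition $\kappa\prec\mu$ such that*
$$n-|\kappa|\le 32e^5\,n^{1-\delta}.$$
*In case (I) one may replace the right side by $e^2\sqrt n$.*

In case (I) this is Theorem 4.2. For the rest of the section we are in case (II). The proof is given in 5.4, after two lemmas.

**5.2. Lemma.** $(i)$ *If $\kappa[i]\prec\nu[i]$ for all $i$, then $\kappa\prec\nu$.*

$(ii)$ *Let $(\gamma,\boldsymbol\nu)$ be of RoCK type and suppose that $\kappa^j\prec\nu^j$ for all $j$. Then $(\gamma,\boldsymbol\kappa)$ is of RoCK type and $\mu(\gamma,\boldsymbol\kappa)\prec\mu(\gamma,\boldsymbol\nu)$.*

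*Proof.* Claim $(i)$ follows from Steinberg's theorem, because the $i$-th Frobenius twist of $V$ is a composition factor of $V^{\otimes e^i}$.

For $(ii)$ we may assume that $|\boldsymbol\kappa|=|\boldsymbol\nu|-1$. Let $j$ be the index at which they differ. Let $\partial_a$ be the adjoint of $p_1(X_a)$. The derivation $\partial_j+\dots+\partial_{e-1}$ acts as $\partial$ on functions of $X_j-X_{j-1}$, and kills the functions of $X_r-X_{r-1}$ for $r\ne j$. Thus
$$(\partial_j+\dots+\partial_{e-1})\,T_{\boldsymbol\nu}=(-1)^{e-1-j}\sum_{\boldsymbol\rho}m_{\boldsymbol\rho}T_{\boldsymbol\rho},\tag{b}$$
with all $m_{\boldsymbol\rho}>0$, and $\boldsymbol\kappa$ is one of the $\boldsymbol\rho$.

The numbers $R$ are non-negative, so there is no cancellation on the right side of $(b)$. Hence any $\boldsymbol\lambda$ with $R(\boldsymbol\lambda,\boldsymbol\rho)\ne0$ is obtained by removing a box from a multipartition occurring in $T_{\boldsymbol\nu}$. By $(2.3.f)$ all the pairs $(\gamma,\boldsymbol\rho)$ are of RoCK type.

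The operator $\sum_a\partial_a$ kills $T_{\boldsymbol\nu}$. So the left side of $(b)$ is a linear combination of the $(\partial_a-\partial_c)T_{\boldsymbol\nu}$. Under $\iota_\gamma$, the operator $\partial_a-\partial_c$ becomes $E_{b_a,-e}-E_{b_c,-e}$. This lies in the Lie algebra generated by the $\mathbf e_i$. Indeed, by $(2.1.a)$ this Lie algebra contains the $E_{r,-m}$ with $0<m<e$, and
$$[E_{r+1,-1},E_{r,1-e}]=E_{r,-e}-E_{r+1,-e}.$$

Put $\mu=\mu(\gamma,\boldsymbol\nu)$. It follows that $\sum m_{\boldsymbol\rho}t_{\mu(\gamma,\boldsymbol\rho)}$ is a linear combination of the vectors $\mathbf e_{i_1}\cdots\mathbf e_{i_e}t_\mu$. So $t_{\mu(\gamma,\boldsymbol\kappa)}$ occurs in one of them. These vectors are non-negative combinations of the $t$'s and their sum is $\partial^et_\mu$. Hence $\mu(\gamma,\boldsymbol\kappa)\prec\mu$. ∎

**5.3.** The next lemma shows that the core of a pair of RoCK type contains a fixed proportion of the boxes, and that high Frobenius twists contribute little.

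**Lemma.** *If $(\gamma,\boldsymbol\nu)$ is of RoCK type then, for all $i,j$,*
$$|\nu^j[i]|\le e^{1-2i}\,(4|\gamma|+e^2).$$

*Proof.* For any partition $\nu$ let $r(\nu)$ be the largest number of parts of a partition in the support of $t_\nu$.

We first prove that
$$|\nu|\le e\,r(\nu)^2\quad\text{if $\nu$ is regular.}\tag{c}$$
We may assume that $\nu\neq\emptyset$. Write $D^\nu\otimes\operatorname{sgn}=D^{\nu^*}$. Then $D^\nu$ is a composition factor of $S^{(\nu^*)'}$, so $\nu_1^*\le r(\nu)$. By the Mullineux rule [FK] we have $l(\nu^*)\le A-l(\nu)+1$, where $A$ is the size of the $e$-rim of $\nu$. The $e$-rim has at most $e$ boxes in each row. Hence $l(\nu^*)\le e\,l(\nu)\le e\,r(\nu)$, and $(c)$ follows.

Next we prove that, for any $\nu$,
$$r(\nu)\ge e^i\,r(\nu[i]).\tag{d}$$
Write $\nu'=\alpha+e^i\beta$ with $\alpha=\sum_{s<i}e^s\nu[s]'$. By Lemma 5.2$(i)$ we have $\nu[i]\prec\beta'$. Hence $r(\nu[i])\le r(\beta')$. Choose a partition $\xi$ with $\xi_1=r(\beta')$ and $[\Delta(\xi):L(\beta)]\ne0$.

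Work with $GL_N$ for large $N$. The module $L(\alpha)$ is simple over the $i$-th Frobenius kernel. So the submodules of $L(\alpha)\otimes\Delta(\xi)^{(i)}$ are the $L(\alpha)\otimes Q^{(i)}$, with $Q$ a submodule of $\Delta(\xi)$. Thus this tensor product is generated by its highest weight vector, and it is a quotient of $\Delta(\alpha+e^i\xi)$. It has $L(\nu')$ as a composition factor. Therefore $r(\nu)\ge e^i\xi_1$, which proves $(d)$.

Finally, let $\boldsymbol\lambda$ be obtained from $\boldsymbol\nu$ by replacing $\nu^j$ with any partition in the support of $\tau_{\nu^j}$. Then $R(\boldsymbol\lambda,\boldsymbol\nu)\neq0$. So $(2.3.f)$ gives $r(\nu^j)\le h_{j-1,j}$. By $(2.2.e)$,
$$h_{j-1,j}^2\le2(b_j-b_{j-1})^2/e^2+2\le4|\gamma|+e^2 .$$
The lemma now follows from $(c)$ and $(d)$. ∎

Summing over $i$ and $j$, we get
$$e|\boldsymbol\nu|=\sum_{i,j}e^{i+1}|\nu^j[i]|\le e^3(4|\gamma|+e^2).\tag{e}$$

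**Remark.** In case (II) the order $\sqrt n$ in Theorem 4.2 is optimal. Indeed, by $(e)$ and $(2.2.e)$, the number $H$ of a partition $\mu(\gamma,\boldsymbol\nu)$ of RoCK type and of size $m$ has order at least $\sqrt m$. On the other hand, $H$ is bounded on principal blocks, and it changes by a bounded amount when one box is removed.

**5.4.** *Proof of Theorem 5.1.* Put $\varepsilon=1/(16e^3)$ and $C=32e^5$. Choose $\delta\in(0,1/4]$ such that
$$\sum_{j=1}^{e-1}\sum_{i\ge0}e^{(i+1)\delta}x_{ji}^{1-\delta}\le\frac\varepsilon2+\sum_{j,i}x_{ji}\qquad\text{whenever }0\le x_{ji}\le5e^{2-i}.\tag{f}$$
This is possible. Each term on the left tends uniformly to $x_{ji}$ as $\delta\to0$, and it is $O(e^{-i/2})$ uniformly in $\delta\le1/4$.

We use induction on $n$. If $n<4e^5$ we take $\kappa=\emptyset$. Suppose that $n\ge4e^5$. Let $(\gamma,\boldsymbol\nu)$ be given by Theorem 4.2, and put
$$n_{ji}=|\nu^j[i]|,\qquad x_{ji}=e^{i+1}n_{ji}/n .$$
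By Lemma 5.3 we have $x_{ji}\le5e^{2-i}$. Moreover
$$\sum_{j,i}x_{ji}\le1-\varepsilon.\tag{g}$$
If $|\gamma|\ge\varepsilon n$, this follows from $|\gamma|+e|\boldsymbol\nu|\le n$. If $|\gamma|<\varepsilon n$, then $(e)$ shows that the sum is at most $1/2$.

By induction there are elementary partitions $\kappa_{ji}\prec\nu^j[i]$ such that $n_{ji}-|\kappa_{ji}|\le Cn_{ji}^{1-\delta}$. Let $\kappa^j$ be the partition with digits $\kappa_{j0},\kappa_{j1},\dots$. By Lemma 5.2 the pair $(\gamma,\boldsymbol\kappa)$ is of RoCK type, hence admissible, and
$$\kappa:=\mu(\gamma,\boldsymbol\kappa)\prec\mu(\gamma,\boldsymbol\nu)\prec\mu .$$
The partition $\kappa$ is elementary. By $(f)$ and $(g)$,
$$\begin{aligned}n-|\kappa|&\le e^2\sqrt n+C\sum_{j,i}e^{i+1}n_{ji}^{1-\delta}\\&=e^2\sqrt n+Cn^{1-\delta}\sum_{j,i}e^{(i+1)\delta}x_{ji}^{1-\delta}\\&\le e^2\sqrt n+C(1-\varepsilon/2)\,n^{1-\delta}.\end{aligned}$$
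Since $C\varepsilon/2=e^2$, this is at most $Cn^{1-\delta}$. ∎

## 6. The largest simple modules.

**6.1.** Let $M(n)$ be the largest dimension of a simple $\mathbf H_n$-module. Put
$$M_{\rm el}(n)=\max\{\langle u_\kappa,p_1^{|\kappa|}\rangle\ :\ \kappa\text{ elementary},\ |\kappa|\le n\}.$$
This integer is defined by the formulas of 3.3 and 5.1 alone.

**Corollary.** *We have*
$$M_{\rm el}(n)\le M(n)\le M_{\rm el}(n)\,\exp(32e^5n^{1-\delta}\log n).$$
*In case (I) the last factor may be replaced by $\exp(e^2\sqrt n\log n)$.*

*Proof.* We have $\dim D^\kappa=\langle u_\kappa,p_1^{|\kappa|}\rangle$. Every simple $\mathbf H_m$-module with $m\le n$ occurs in the restriction of a simple $\mathbf H_n$-module. This gives the first inequality. Induction from $\mathbf H_{n-k}$ to $\mathbf H_n$ multiplies dimensions by at most $n^k$. So the second inequality follows from Theorem 5.1. ∎

**6.2.** We now suppose that we are in case (I), with $e=2$ or $3$.

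A *shape* is a bounded region $A=\{(x,y):x\ge0,\ 0\le y<\varphi(x)\}$ with $\varphi$ non-increasing. It is *steep on* $[0,u)$ if $\varphi(x)+(e-1)x$ is non-increasing on this interval. We define two classes of shapes of area $1$:

- $\mathcal S_2$ consists of the shapes which are steep on the whole interval where $\varphi>0$;
- $\mathcal S_3$ consists of the shapes whose outer boundary contains a point $(u,v)$ such that $A$ is steep on $[0,u)$ and its transpose is steep on $[0,v)$.

Let $h_A(x,y)$ be the hook length of $A$ at $(x,y)$. For $A$ of area $1$ put
$$I(A)=1+2\iint_A\log h_A .$$
For other shapes, define $I$ by first rescaling to area $1$.

Put $f^\lambda=\dim S^\lambda$. Suppose that the diagram of a partition $\lambda$ of $m$ and a shape $A$ lie in a square of side $L$, and that their boundaries are within bounded distance of each other. As in [LS] and [VK], the hook formula gives
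$$\log\bigl((f^\lambda)^2/m!\bigr)=-m\,I(A)+O(L\log L).\tag{a}$$
In particular $I\ge0$.

**Theorem.** *In case (I) with $e=2,3$ we have*
$$\lim_{n\to\infty}\frac1n\log\frac{M(n)^2}{n!}=-\inf_{A\in\mathcal S_e}I(A).$$

*Proof.* We first note that the elementary modules are Specht modules. For $e=2$ we have $\iota_\gamma U_{\boldsymbol\nu}=\pm s_{(\gamma;\emptyset,\nu^1)}$. For $e=3$, formula $(2.1.d)$ allows us to replace $Y_1$ by $-X_0$ after applying $\pi$. Thus, for an admissible pair, $D^{\mu(\gamma,\boldsymbol\nu)}\simeq S^\lambda$ with
$$\lambda=(\gamma;\emptyset,\nu^1)\quad\text{if }e=2,\qquad \lambda=(\gamma;(\nu^1)',\emptyset,\nu^2)\quad\text{if }e=3.\tag{b}$$
Irreducible Specht modules of this kind are well known, see [JM] and [F]. What is needed here is that they account for the maximum.

*Lower bound.* Fix $A\in\mathcal S_e$. Steepness corresponds to consecutive beads, or consecutive holes for the transpose, being at distance at least $e$. So we may round the positions of the beads and holes of a dilate of $A$ to fixed residue classes. We obtain a partition $\lambda$ of size between $n-O(\sqrt n)$ and $n$, whose boundary is within bounded distance of that of $\sqrt n\,A$. After a translation of the positions, it has the following properties:

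- its non-negative beads are congruent to $e-1$ modulo $e$;
- if $e=2$ it has no negative hole, and if $e=3$ its negative holes are divisible by $3$.

Suppose that there are $r$ non-negative beads and $s$ negative holes. In the translated positions we have $(b_0,b_1)=(0,1+2r)$ if $e=2$, and $(b_0,b_1,b_2)=(-3s,1,2+3r)$ if $e=3$. Thus $\lambda$ has the form $(b)$ with $l(\nu^{e-1})\le r$, and with $l(\nu^1)\le s$ if $e=3$. The pair is admissible, so $S^\lambda$ is simple. By $(a)$ the lower limit is at least $-I(A)$. In particular $M(n)\ge K^{-n}\sqrt{n!}$ for a constant $K$.

*Upper bound.* By Theorem 4.2 there is a pair of RoCK type such that the partition $\lambda$ in $(b)$ has size $m=n-O(\sqrt n)$ and satisfies
$$M(n)\le f^\lambda\exp(O(\sqrt n\log n)).$$
This $\lambda$ lies in the support of $t_{\mu(\gamma,\boldsymbol\nu)}$, so it is separated. Hence:

- if $e=2$, its beads $\ge b_0$ lie on runner $1$, and it has no hole $\le b_0-2$;
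- if $e=3$, its beads $\ge b_1$ lie on runner $2$, and its holes $\le b_1-3$ lie on runner $0$.

Put $L=\sqrt n\log n$. Let $\lambda^\circ$ be obtained by deleting the rows and columns of $\lambda$ of length greater than $L$, and let $w$ be the number of boxes deleted. At most $2n/L$ rows and columns are deleted, so counting standard tableaux gives
$$f^\lambda\le\binom mw(2n/L)^wf^{\lambda^\circ}.$$
Since $m!/(m-w)!\ge(m/3)^w$, for large $n$ we get
$$\frac{f^\lambda}{\sqrt{m!}}\le\binom mw\Bigl(\frac5{\log n}\Bigr)^w\frac{f^{\lambda^\circ}}{\sqrt{(m-w)!}} .$$
The left side is at least $\exp(-O(n))$ and the last fraction is at most $1$. Thus $w=o(n)$. Moreover
$$\binom mw\Bigl(\frac5{\log n}\Bigr)^w\le\Bigl(1+\frac5{\log n}\Bigr)^m=\exp(o(n)).$$

Passing from $\lambda$ to $\lambda^\circ$ removes the largest beads and fills the smallest holes. So the congruence conditions above persist. By linear interpolation, the boundary of $\lambda^\circ$ is then within bounded distance of that of a dilate of a shape in $\mathcal S_e$. Applying $(a)$ to $\lambda^\circ$, we get
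$$\log\bigl(M(n)^2/n!\bigr)\le-(m-w)\inf_{\mathcal S_e}I+o(n).$$
Since $m-w=n-o(n)$, the theorem follows. ∎
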